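# The loop space of a 2-category, by filling one horn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo proved that the loop space of the classifying space of a 2-category $C$ at an object $c$ is homotopy equivalent to $B(C(c,c))$, provided that every arrow acts on $C(-,c)$ by a weak equivalence. The known proofs go through Quillen's Theorem B or a similar theorem identifying a fibre with a homotopy fibre. We avoid that step by writing down a Kan fibration over the given nerve. The hypothesis is used once, to fill one horn, and two explicit homotopies show that the total space is contractible.

## 1. The theorem and its proofs

Let $A$ be a small category enriched in simplicial sets, and let $B$ be the realization of the diagonal of its nerve. For a 2-category $C$ we take $A(a,b)=N(C(a,b))$. Then $B$ is, by definition, del Hoyo's classifying space $B_2C$.

Fix an object $c$ and put $F(a)=|A(a,c)|$. Let $\Omega_{a,c}B$ be the space of paths from $a$ to $c$ in $B$. Each point of $F(a)$ determines such a path, which gives the standard map $\sigma_a:F(a)\to\Omega_{a,c}B$.

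**Theorem.** *Assume*

> **(Q)** *for every arrow $f\in A(a,b)_0$, the map $F(b)\to F(a)$, $y\mapsto yf$, is a weak equivalence.*

*Then $\sigma_a$ is a homotopy equivalence for every object $a$. In particular, if a small 2-category $C$ satisfies (Q) at $c$, then*
$$B(C(c,c))\simeq\Omega_cB_2C .$$

The last statement is the main theorem of [dH, Theorem 8.5]. We do not assume that $C$ is connected.

### Previous proofs

Del Hoyo uses categorical subdivision, a universal lax functor, a lax version of Theorem A, and finally Quillen's Theorem B [Q2]. The result also follows from Cegarra's Theorem B for 2-functors [Ce]. Calvo, Cegarra and Heredia [CCH] extend it to bicategories. They note that the strict case can also be deduced from work of Tillmann on simplicial categories.

The shortest route I know is the classical one for grouplike monoids. The bar construction $B(*,A,F)$ is contractible and maps to $B$ with fibres $F(a)$. One then quotes a theorem saying that, under (Q), these fibres are the homotopy fibres. That theorem contains the whole difficulty. It has three standard kinds of proof.

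- **Topological** ([Se, Proposition 1.6], [Pu], [ERW, §2]). One passes to fat realizations and inducts over skeleta, using the Dold–Thom theory of quasifibrations or Mather's cube theorem.
- **Simplicial** ([Mo], [MN, Theorem 5.1]). One uses a model structure on bisimplicial sets, the small object argument, and the realization lemma for levelwise weak equivalences.
- **Higher-categorical** ([Lu], [HM]). One uses straightening or descent, together with a comparison of nerves.

### What is new

The contribution is the proof. It uses none of the tools just listed and no form of Theorem A or B. It has no induction and no replacement of $B$ by another model. It consists of one definition and three lemmas, and it relies only on the textbook facts in §2.

The definition adapts Lurie's relative nerve of a diagram on an ordinary category [Lu, §3.2.5], a relative of the Artin–Mazur codiagonal (see [CR]). In that unenriched setting, Heuts and Moerdijk fill the easy horns by hand [HM, §4]. They obtain the full Kan condition for diagrams of weak equivalences from a Quillen equivalence [HM, after Corollary D].

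Here the transition maps are allowed to vary over each simplex, so that the construction lies directly over the diagonal nerve of an enriched category. We fill the remaining horn by hand. We also contract the total space without comparing it to a homotopy colimit. For this we use the classical prismatic (Alexander–Whitney) subdivision of a simplex and the usual cone contraction of a bar construction. I have not seen this argument in the literature.

## 2. Standard facts and notation

Spaces are compactly generated. Besides homotopy extension, homotopy lifting and the exact sequence of a fibration, we use the following.

**(F1)** Realization preserves finite products. The realization of the diagonal of a bisimplicial set is homeomorphic to its iterated realization. The unit $K\to\operatorname{Sing}|K|$ realizes to a homotopy equivalence. ([Mi1], [Q2, §1].)

**(F2)** The realization of a Kan fibration is a Serre fibration. ([Q1], [GJ, I.10].)

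**(F3)** Let $G:Y\to Z$ be a weak equivalence and $D$ a disc. If $u:\partial D\to Y$ and $w:D\to Z$ satisfy $Gu=w|_{\partial D}$, then $u$ extends over $D$ so that $Gu\simeq w$ rel $\partial D$. ([Ma, §9.6]. This property characterizes weak equivalences.)

**(F4)** The space of paths between two vertices of a CW complex has CW homotopy type [Mi2]. A weak equivalence between spaces of CW homotopy type is a homotopy equivalence.

Fact (F2) is the usual passage from simplicial to topological fibre sequences. The simplicial proofs above also need this passage to reach the topological loop space. It cannot be applied to the bar construction, whose projection need not be a Kan fibration even under (Q); see §4.

Write $[n]=\{0<\dots<n\}$. A monotone map $\theta:[l]\to[n]$ induces an affine map $\theta_*:\Delta^l\to\Delta^n$ of topological simplices. An *$n$-string* in a category is a functor $f$ from $[n]$ to that category. We write $a_i$ for its objects and $f_{ij}:a_i\to a_j$ for its arrows, $i\le j$.

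Let $X$ be the diagonal of the nerve of $A$, so that $B=|X|$. An $n$-simplex of $X$ is an $n$-string $g$ with $g_{ij}\in A(a_i,a_j)_n$. The simplicial operators are $(\theta^*g)_{ij}=\theta^*(g_{\theta i,\theta j})$.

Let $T$ be the topological category with $T(a,b)=|A(a,b)|$. A simplex $x\in A(a,b)_n$ gives a map $\Delta^n\to T(a,b)$, written $t\mapsto x(t)$. Thus $g\in X_n$ and $t\in\Delta^n$ give an $n$-string $g(t)$ in $T$.

By (F1), $B$ is also the realization of the nerve of $T$. Its points are the symbols $[f;v]$, where $f$ is an $n$-string in $T$ and $v\in\Delta^n$, subject to
$$[f\circ\theta;\,v]=[f;\,\theta_*v]. \tag{1}$$
We call $v_i$ the *weight* of $a_i$. By (1), objects of weight zero may be deleted. In this notation, the point of $|X|$ represented by $(g,t)$ is $[g(t);t]$, and
$$\sigma_a(y)(s)=[\,a\xrightarrow{y}c\,;\,(1-s,s)\,].$$

## 3. The proof

Let $\Delta^n_{\ge i}$ be the face of $\Delta^n$ spanned by the vertices $i,\dots,n$.

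**Definition.** An $n$-simplex of $P$ is a pair $(g,h)$. Here $g\in X_n$ has objects $a_0,\dots,a_n$, and $h$ is a family of continuous maps $h_i:\Delta^n_{\ge i}\to F(a_i)$, $0\le i\le n$, such that
$$h_i(t)=h_j(t)\,g_{ij}(t)\qquad\text{for } i\le j \text{ and } t\in\Delta^n_{\ge j}. \tag{2}$$
A monotone map $\theta:[l]\to[n]$ acts on $g$ as in $X$, and on $h$ by $(\theta^*h)_i=h_{\theta i}\circ\theta_*$.

Since $\theta_*(\Delta^l_{\ge i})\subset\Delta^n_{\ge\theta i}$, this action is defined and preserves (2). So $P$ is a simplicial set, with a projection $p:P\to X$, $(g,h)\mapsto g$.

Over a vertex $a$ all the $g_{ij}$ are identities, and (2) says that each $h_i$ is a restriction of $h_0$. The fibre of $p$ over $a$ is therefore $\operatorname{Sing}F(a)$. By (F1), the unit gives a homotopy equivalence
$$\iota_a:F(a)\to|\operatorname{Sing}F(a)|=|p|^{-1}(a).$$

**Lemma 1.** *If (Q) holds, then $p$ is a Kan fibration.*

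*Proof.* Let $n\ge1$, and let $\Lambda\subset\Delta^n$ be the union of the facets $\{t_l=0\}$ with $l\ne k$. Suppose that $g\in X_n$ has been lifted over this horn. For each face $S\subset\Lambda$ and each vertex $j$ of $S$, we then have a map $h^S_j:S\cap\Delta^n_{\ge j}\to F(a_j)$. These maps satisfy (2) and are compatible with restriction.

They assemble to maps $h_i:\Lambda\cap\Delta^n_{\ge i}\to F(a_i)$ as follows. On a face $S\subset\Lambda\cap\Delta^n_{\ge i}$ with first vertex $j$, put $h_i=h^S_jg_{ij}$, the product being pointwise. On a smaller face $S'$ with first vertex $j'$ this equals $h^{S'}_{j'}g_{jj'}g_{ij}=h^{S'}_{j'}g_{ij'}$, so the definitions agree. The $h_i$ restrict to the given maps and satisfy (2) on $\Lambda$. It remains to extend each $h_i$ over $\Delta^n_{\ge i}$, keeping (2).

Extend $h_0$ over $\Delta^n$ by a retraction $\Delta^n\to\Lambda$, and put $D=\Delta^n_{\ge1}$. If $k\ne0$, then $D\subset\Lambda$ and we are done.

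Let $k=0$. Then $\Delta^n_{\ge j}\subset\Lambda$ for $j\ge2$, and $\Lambda\cap D=\partial D$. So we need only extend $h_1$ from $\partial D$ to $D$, and change $h_0$ off $\Lambda$, so that $h_0=h_1g_{01}$ on $D$. Consider
$$G:D\times F(a_1)\to F(a_0),\qquad G(t,y)=y\,g_{01}(t).$$
Its restriction over a vertex of $D$ is a weak equivalence by (Q). Since $D$ is contractible, $G$ is a weak equivalence.

On $\partial D$ we have $h_0(t)=G(t,h_1(t))$. By (F3), the map $t\mapsto(t,h_1(t))$ extends to a map $(r,h_1):D\to D\times F(a_1)$ with $h_0|_D\simeq G\circ(r,h_1)$ rel $\partial D$. Straight lines give $r\simeq\mathrm{id}_D$ rel $\partial D$. Hence
$$h_0|_D\simeq h_1g_{01}\quad\text{rel }\partial D .$$
Extend this homotopy to $\partial\Delta^n=D\cup\Lambda$ by making it stationary on $\Lambda$. Then extend it to a homotopy of $h_0$ on $\Delta^n$. Its final map is the required $h_0$. ∎

The next two lemmas do not use (Q).

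**Lemma 2.** *The inclusion $|p|^{-1}(c)\subset|P|$ is null-homotopic.*

*Proof.* For $x\in A(c,c)_n$ write $x^1=x$ and $x^0=1_c$. Given also a monotone map $\alpha:[n]\to[1]$, put
$$a_i=c,\qquad g_{ij}=x^{\alpha(j)-\alpha(i)},\qquad h_i(t)=x^{1-\alpha(i)}(t).$$
These data satisfy (2) and are natural in $[n]$, so they define a simplicial map $A(c,c)\times\Delta[1]\to P$. Its realization is $\iota_c$ at $\alpha=0$ and is constant at $\alpha=1$. The claim follows because $\iota_c$ is a homotopy equivalence to the fibre. ∎

Let $W$ be the contractible space of paths in $B$ that end at $c$. Evaluation at the starting point is a fibration $W\to B$ with fibres $\Omega_{a,c}B$.

**Lemma 3.** *There is a homotopy from $|p|$ to the constant map at $c$ whose adjoint $\Phi:|P|\to W$ satisfies $\Phi\iota_a\simeq\sigma_a$ as maps $F(a)\to\Omega_{a,c}B$, for every $a$.*

*Proof.* A point $t\in\Delta^n$ divides $[0,1]$ into consecutive closed intervals $J_0,\dots,J_n$ of lengths $t_0,\dots,t_n$. Cutting at $\frac12$ gives two points $t^-,t^+\in\Delta^n$:
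$$t^-_i=2\operatorname{length}\bigl(J_i\cap[0,\tfrac12]\bigr),\qquad t^+_i=2\operatorname{length}\bigl(J_i\cap[\tfrac12,1]\bigr).$$
They depend continuously on $t$. A map $\theta_*$ merges adjacent intervals and inserts intervals of length zero, so
$$(\theta_*t)^\pm=\theta_*(t^\pm). \tag{3}$$

We define the homotopy on the point of $|P|$ represented by $((g,h),t)$. It has two stages, each with parameter $s\in[0,1]$.

*First stage.* Take
$$\bigl[\,g\bigl((1-s)t+st^+\bigr)\,;\ (1-s)t+st^-\,\bigr].$$
This is well defined on $|P|\times[0,1]$ by (1) and (3). It starts at $|p|$ and ends at $[g(t^+);t^-]$.

*Second stage.* Choose $m$ with $\frac12\in J_m$. Then $t^-_i=0$ for $i>m$, and $t^+\in\Delta^n_{\ge m}$. By (2), the arrows $g_{ij}(t^+)$ and $h_i(t^+)$, for $i\le j\le m$, form a string $a_0\to\dots\to a_m\to c$ in $T$. Move all the weight to $c$:
$$\bigl[\,a_0\to\dots\to a_m\to c\,;\ \bigl((1-s)t^-_0,\dots,(1-s)t^-_m,\,s\bigr)\bigr]. \tag{4}$$
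This starts at $[g(t^+);t^-]$ and ends at $c$.

A larger admissible $m$ only inserts objects of weight zero, so (4) is independent of $m$. For each $m$, the condition $\frac12\in J_m$ defines a closed subset of $\Delta^n$ on which (4) is continuous. Thus (4) is continuous on $\Delta^n\times[0,1]$.

To see that (4) descends to $|P|\times[0,1]$, compare the representatives $(\theta^*(g,h),t)$ and $((g,h),\theta_*t)$. If $m$ is admissible for $t$, then $\theta m$ is admissible for $\theta_*t$. By (3), the two expressions (4) are related by (1), applied to the map $[m+1]\to[\theta m+1]$ that agrees with $\theta$ on $[m]$ and preserves the last element.

Finally, consider the point $\iota_a(x(t))$, where $x\in A(a,c)_n$. On it the first stage is constant at $a$, and the second is the path $\sigma_a(x(t^+))$. By (3), the formula $x(t)\mapsto x((1-s)t+st^+)$ defines a homotopy from the identity of $F(a)$ to the map $x(t)\mapsto x(t^+)$. Hence $\Phi\iota_a\simeq\sigma_a$. ∎

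**Proof of the Theorem.** By Lemma 1 and (F2), $|p|$ is a Serre fibration. Lift the homotopy of Lemma 3, starting from the identity of the CW complex $|P|$. This deforms the identity to a map into $|p|^{-1}(c)$, which is null-homotopic in $|P|$ by Lemma 2. So $|P|$ is contractible.

Now $\Phi:|P|\to W$ is a map over $B$ between Serre fibrations with contractible total spaces. Each of the two fibres over $a$ is nonempty exactly when $a$ lies in the component of $c$. In that case, for either fibration and any base point, the boundary map $\pi_{q+1}(B,a)\to\pi_q(\text{fibre})$ is bijective for all $q\ge0$. By naturality, $\Phi$ restricts to a weak equivalence $|p|^{-1}(a)\to\Omega_{a,c}B$.

Therefore $\sigma_a\simeq\Phi\iota_a$ is a weak equivalence, and by (F4) it is a homotopy equivalence. ∎

## 4. Two remarks

**Why the bar construction is not enough.** Let $C$ have one object, with endomorphism category the poset $\{0<1\}$ and composition $\max$. Then $F(c)$ is an interval, so (Q) holds. In the diagonal of the bar construction, every edge over the arrow $1$ starts at a vertex of the form $\max(y,1)=1$. No such edge starts at $0$, so the projection is not a Kan fibration.

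An edge of $P$ over an arrow $f$ carries extra data: a path $h_0$ from its initial vertex to $h_1f$. In the example, the path from $0$ to $1$ supplies the missing lift. Equation (2) provides the same freedom in every dimension.

**The converse.** As in [dH, §8], condition (Q) is necessary for all the $\sigma_a$ to be weak equivalences. Let $f\in A(a,b)_0$. The triangles $v\mapsto[a\xrightarrow{f}b\xrightarrow{y}c;\,v]$ give a homotopy, continuous in $y\in F(b)$, from $\sigma_a(yf)$ to the edge $f$ followed by $\sigma_b(y)$. Prefixing a fixed path is a homotopy equivalence. So if $\sigma_a$ and $\sigma_b$ are weak equivalences, then so is $y\mapsto yf$.
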